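\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\textsf{Sparsest-Cut}\xspace}
\newcommand{\Round}{\textsf{Retain-Round}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dem}{\mathsf{dem}}
\DeclareMathOperator{\capp}{\mathsf{cap}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dep}{depth}

\title{Approximating Sparsest Cut within the Logarithm of the Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

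\begin{document}
\maketitle

\begin{abstract}
We give an $O(\log r)$-approximation algorithm for \SC with general demands on
graphs of treewidth $r$, running in time $2^{O(r)}n^{O(1)}$. The best factor
previously known for this running time was $O(r^2)$. The algorithm rounds a
Sherali-Adams relaxation along a tree decomposition, and decides at random which
earlier bags to keep conditioning on.
\end{abstract}

\section{Introduction}

The \SC problem asks for a bipartition of a graph that severs little capacity
relative to the demand it separates. It is a standard tool in divide-and-conquer
algorithms, and its approximability is closely tied to multicommodity flows and
to metric embeddings~\cite{LR99,GNRS04}. The problem is NP-hard~\cite{MS90}. On
general graphs the best known approximation factor is
$O(\sqrt{\log n})$~\cite{ALN08,CNR24}, and a recent preprint shows that every
constant factor is NP-hard to achieve~\cite{OAI26b}.

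More can be done when the graph has small treewidth $r$. Chlamt\'a\v{c},
Krauthgamer and Raghavendra~\cite{CKR10} obtained a factor depending only on
$r$, though doubly exponentially, in time $2^{O(r)}n^{O(1)}$. Gupta, Talwar and
Witmer~\cite{GTW13} reached factor $2$ at the price of time $n^{O(r)}$. Within
the original single-exponential running time, the best factor to date is
$O(r^2)$, due to Chalermsook, Kaul, Mnich, Spoerhase, Uniyal and
Vaz~\cite{CKM24}. This paper lowers it to $O(\log r)$. We first fix notation.

\paragraph{Problem definition.}
An instance consists of an $n$-vertex graph $G=(V,E)$, capacities
$\capp:E\to\mathbb{Q}_{\ge0}$, a set $D$ of vertex pairs, and demands
$\dem:D\to\mathbb{Q}_{\ge0}$ that are not all zero. We identify a cut with an
assignment $f:V\to\{0,1\}$ and write
\[
\capp(f)=\sum_{\{u,v\}\in E}\capp(u,v)\,|f(u)-f(v)|,\qquad
\dem(f)=\sum_{\{s,t\}\in D}\dem(s,t)\,|f(s)-f(t)|.
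\]
The objective is to minimize $\capp(f)/\dem(f)$ over all cuts with $\dem(f)>0$.
Running times suppress a factor polynomial in the bit length of the weights.

\paragraph{Treewidth.}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag}
$B_b\subseteq V$ at each node $b$, such that every edge of $G$ lies inside some
bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
The \emph{treewidth} of $G$ is the minimum of $\max_b|B_b|-1$ over all such
decompositions. Throughout, $r\ge2$ is an upper bound on the treewidth of $G$.
The demand pairs are unrestricted. We speak of \emph{vertices} of $G$ and
\emph{nodes} of $T$.

\subsection{Results}

Our main result is an exponential improvement of the approximation factor
of~\cite{CKM24}, with the same running time.

\begin{theorem}\label{thm:main}
\SC with general demands on graphs of treewidth $r$ has a deterministic
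$O(\log r)$-approximation algorithm with running time $2^{O(r)}n^{O(1)}$.
\end{theorem}

For instance, graphs of treewidth $O(\log n)$ admit an
$O(\log\log n)$-approximation in polynomial time. The best bound we know of for
them before was the $O(\sqrt{\log n})$ that holds for all graphs.
Theorem~\ref{thm:main} is the case $c=1$ of the following tradeoff.

\begin{theorem}\label{thm:tradeoff}
On graphs of treewidth $r$, \SC with general demands can be approximated
deterministically
\begin{enumerate}
\item[(a)] within $24\lceil\log_2r\rceil/\sqrt c$ in time $2^{O(cr)}n^{O(1)}$,
for every integer $1\le c\le\lceil\log_2r\rceil$;
\item[(b)] within $\min\{2h+2,\ 3\sqrt{h+1}+3\}$ in time
$2^{O(hr^{1+1/h})}n^{O(1)}$, for every integer $h\ge1$.
\end{enumerate}
\end{theorem}

This improves the approximation factor along the entire tradeoff curve
of~\cite{CKM24}; see Table~\ref{tab:UB}. With $h=1$, part~(b) is a
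$4$-approximation in time $2^{O(r^2)}n^{O(1)}$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ll|l|}
\hline
Running time & Earlier factor & Reference & This work\\
\hline\hline
$2^{O(r)}n^{O(1)}$ & $2^{2^{O(r)}}$ & \cite{CKR10} & \\
 & $O(r^2)$ & \cite{CKM24} & $O(\log r)$\\
\hline
$r^{O(r)}n^{O(1)}$ & $O(\log^2r)$ & \cite{CKM24} & $O(\sqrt{\log r})$\\
$2^{O(hr^{1+1/h})}n^{O(1)}$ & $O(h^2)$ & \cite{CKM24} & $O(\sqrt h)$\\
\hline
$2^{2^{O(r)}}n^{O(1)}$ & $2$ & \cite{CMV24} & \\
$n^{O(r)}$ & $2$ & \cite{GTW13} & \\
\hline
\end{tabular}
\caption{Approximating \SC with general demands on graphs of treewidth $r$.}
\label{tab:UB}
\end{table}

\paragraph{Techniques.}
Like the algorithms in Table~\ref{tab:UB}, ours solves a fragment of the
Sherali-Adams hierarchy~\cite{SA90} and then assigns the bags from the root
downwards. Each new bag is sampled conditionally on some earlier bags, and the
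running time is exponential in the total size of those bags. We add two
ingredients.

The first is that the set of earlier bags is \emph{random}. Previous algorithms
fix in advance which bags are remembered and for how long. We retain a bag with
probability about $1/\log r$, independently in each branch of the tree. The
analysis of a single demand pair relies on about $\log r$ bags being retained,
but it does not need them to be retained in the same run.

The second is a sharper analysis of rounding along a path. If a demand pair is
joined by $N$ steps, each of which follows the LP exactly, then the known bound
on the loss is $O(N^2)$~\cite{CKM24}. We prove $O(\sqrt N)$. The proof allows
each step to follow the LP only with some probability, which is what the first
ingredient requires.

\subsection{The GNRS conjecture and the flow-cut gap}

Gupta, Newman, Rabinovich and Sinclair~\cite{GNRS04} conjectured that the
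shortest-path metrics of every proper minor-closed family embed into $L_1$ with
bounded distortion, or equivalently that the family has bounded flow-cut gap. A
recent preprint of OpenAI~\cite{OAI26a} proves the bounded-treewidth case,
without an explicit estimate of the dependence on $r$. Expanders on $r$ vertices
show that this dependence is at least $\Omega(\log r)$~\cite{LR99}. Hence
Theorem~\ref{thm:main} is, up to a constant, as good as any guarantee that could
be proved against the flow LP, and Theorem~\ref{thm:tradeoff}(a) with $c$
unbounded is better.

Our relaxation is stronger than the flow LP, so we obtain no bound on the
flow-cut gap. We do obtain a quantitative local-to-global statement in the
spirit of~\cite[Corollary~1.2]{CKR10}. Call a metric $d$ on $V$
\emph{$k$-locally $L_1$} if every $L\subseteq V$ with $|L|\le k$ carries a
measure on $\{0,1\}^L$, these measures have equal marginals on common subsets,
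and the assignments separating any $u,v\in L$ have mass $d(u,v)$.

\begin{corollary}\label{cor:embed}
There is an absolute constant $\gamma$ with the following property. Let $d$ be
a shortest-path metric on a graph with $n\ge4$ vertices and treewidth $r$. If
$d$ is $\gamma r$-locally $L_1$, then it embeds into $L_1$ with distortion
$O(\log\log n)$. If $d$ is $\gamma(r+\log n)$-locally $L_1$, then it embeds with
distortion $O(\log r)$.
\end{corollary}

\subsection{Related work}

\paragraph{Rounding along a tree decomposition.}
Sampling bag by bag from Sherali-Adams marginals was introduced for \SC
in~\cite{CKR10}, and so was the use of the variance of a conditional probability
as a potential function. We use both. From~\cite{GTW13} we take the idea of
conditioning on ancestors in a decomposition of logarithmic depth, and of
exploiting conditional independence below the lowest common ancestor of a demand
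pair. Cohen-Addad, M\"omke and Verdugo~\cite{CMV24} obtain fixed-parameter
running time by merging groups of bags.

The closest work is~\cite{CKM24}. It keeps only selected ancestors, chosen at a
hierarchy of spacings, and bounds the loss by the square of the resulting
``combinatorial diameter''. Our deterministic schedule for
Theorem~\ref{thm:tradeoff}(b) is essentially theirs, so the gain in that part
comes from the analysis alone. Similar schedules appear in Fenwick
trees~\cite{Fen94} and in low-treewidth shortcuttings of
trees~\cite{FL22,LMST25}. Le, Milenkovi\'c, Solomon and Than~\cite{LMST25} show
that a shortcutting of a path with $O(\log\log n)$ hops has treewidth
$\Omega(\log\log n)$. This suggests that a fixed schedule cannot have both few
hops and few remembered bags. The embedding in~\cite{OAI26a} has a related
device, which freezes part of a cut measure along a stretch of the
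decomposition, but we use none of its results.

\paragraph{Hardness.}
Even for treewidth $2$, it is NP-hard to approximate \SC within any constant
smaller than $17/16$. For large constant treewidth, improving on the factor $2$
is as hard as Unique Games. Both results are from~\cite{GTW13}.

\subsection{Discussion and further questions}

Two questions raised in~\cite{CKM24} are not settled by our results.
\begin{enumerate}
\item Is factor $2$, or any absolute constant, achievable in time
$2^{O(r)}n^{O(1)}$?
\item Is a factor polylogarithmic in $r$ achievable in time polynomial in $n$
alone? Theorem~\ref{thm:main} gives this for $r=O(\log n)$.
\end{enumerate}
Our factor $\log r$ is a product of two square roots. One comes from the number
of steps joining a demand pair, and the other from the small probability of
retaining a bag. Theorem~\ref{thm:tradeoff}(a) removes the second at the cost of
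a larger LP. Removing both within single-exponential time may require
remembering a short summary of each bag instead of its whole assignment.

\section{Technical Overview}

This section is informal, and the proofs do not depend on it.

Take a tree decomposition of depth $O(\log n)$ with bags of size $O(r)$. The LP
supplies consistent distributions on assignments to a few bags at a time.
Sampling from the root downwards reproduces the distribution of each bag, so
every edge is cut with probability equal to its LP distance. The difficulty is
to separate a demand pair $s,t$ that shares no bag. Conditioning on all
ancestors separates it with at least half its LP distance~\cite{GTW13}, but
requires $O(r\log n)$ bits of memory. We can afford $O(r+\log n)$ bits.

\paragraph{Example: a path of bags.}
Suppose that the rounding is a Markov chain $f(s)=X_0,X_1,\ldots,X_N=f(t)$ in
which every two consecutive states have the joint distribution prescribed by the
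LP. Put $M_0=f(s)$ and $M_l=\Pr[f(t)=1\mid X_l]$ for $l\ge1$. The increments of
this sequence are orthogonal, so
\[
\delta:=\Pr[f(s)\ne f(t)]=\sum_{l=1}^N\E(M_l-M_{l-1})^2.
\]
Each term involves only two consecutive states, so it has the same value in the
LP. The LP obeys the triangle inequality in $L_2$, and therefore its distance
between $s$ and $t$ is at most $N\delta$. To do better, note that $M_l$ is
usually close to $0$ or $1$, since $\E M_l(1-M_l)\le\delta$. We compose $M_l$
with a function that is flat at $0$ and $1$, and apply the triangle inequality
in $L_1$ instead. The bound becomes $O(\sqrt N)\,\delta$.

\paragraph{Intuition.}
We can afford to remember every $r$-th ancestor forever. It remains to connect
an arbitrary depth to the next such ancestor. Suppose $r=2^h$, and give a bag
whose depth is an odd multiple of $2^e$, for $e<h$, a lifetime of $2^e$ levels.
Hopping from a bag to the depth at which it expires reaches a permanent bag
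within $h$ hops. If all bags were retained for their lifetimes, each hop would
follow the LP exactly and the loss would be $O(\sqrt h)$. However, up to $h$
bags would then be alive at once.

So we retain each bag only with probability $p\approx1/h$, and keep at most one
temporary bag at a time. It is very unlikely that all the hops of a given pair
are exact in one run. But the lifetimes are nested, so at the end of a hop,
every bag retained during that hop has expired. The prediction made there is
thus one fixed function of the remembered assignment, whichever coins were
tossed during the hop. Each term $\E(M_l-M_{l-1})^2$ can now be treated
separately, and it is at least $p$ times its value in the LP. The total loss is
$O(\sqrt{h/p}+1/p)=O(\log r)$.

\section{The Algorithm}

The algorithm has four parameters: a base $q\ge2$, a number of scales $h\ge1$, a
budget $c\ge1$, all integers, and a rational retention probability $p\in(0,1]$.
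They are set in Section~\ref{sec:guarantee}.

\subsection{A shallow decomposition and its expiry times}

In time $2^{O(r)}n^{O(1)}$ one can compute a tree decomposition of width at most
$2r+1$~\cite{Kor21}. A decomposition of width $k$ can be converted in polynomial
time into a rooted one of width at most $3k+2$ and depth
$O(\log n)$~\cite{BH98}. For each vertex $v$ we then attach a new leaf $\ell_v$,
with bag $\{v\}$, below some node whose bag contains $v$. The result is a rooted
decomposition $T$ with $n^{O(1)}$ nodes, depth $H=O(\log n)$, and bags of size
at most $w=O(r)$. The root has depth $0$. For a set $R$ of nodes, write
$B(R)=\bigcup_{b\in R}B_b$.

The \emph{rank} $\nu(j)$ of an integer $j\ge0$ is the largest
$e\in\{0,\ldots,h\}$ such that $q^e$ divides $j$. If $\nu(j)=h$, we call $j$
\emph{permanent} and set $\ex(j)=\infty$. Otherwise $j$ is \emph{temporary}, and
its \emph{expiry time} $\ex(j)$ is the smallest multiple of $q^{\nu(j)+1}$ that
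exceeds $j$. A node inherits these notions from its depth.

\begin{lemma}\label{lem:expiry}
Expiry times have the following properties.
\begin{enumerate}
\item[(i)] If $j$ is temporary, then $\nu(\ex(j))>\nu(j)$.
\item[(ii)] If $i$ is temporary and $i<j<\ex(i)$, then $j$ is temporary and
$\ex(j)\le\ex(i)$.
\item[(iii)] For every $d$, at most $h(q-1)$ temporary integers $j$ satisfy
$j\le d<\ex(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds by definition. In (ii), $j$ lies strictly between two consecutive
multiples of $q^{\nu(i)+1}$, so $\nu(j)\le\nu(i)<h$. Then $\ex(i)$ is a multiple
of $q^{\nu(j)+1}$ exceeding $j$, which gives $\ex(j)\le\ex(i)$. For (iii), fix a
rank $e<h$ and let $z$ be the smallest multiple of $q^{e+1}$ exceeding $d$.
Every $j$ of rank $e$ with $j\le d<\ex(j)$ has $\ex(j)=z$. It is therefore one
of the $q-1$ multiples of $q^e$ strictly between $z-q^{e+1}$ and $z$.
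\end{proof}

\subsection{The LP relaxation}

Let $\kappa=c+\lfloor H/q^h\rfloor+3$. Let $\cL$ consist of all subsets of the
sets $B(R)\cup\{v\}$, where $v\in V$ and $R$ is a set of at most $\kappa$ nodes
on one root-to-leaf path. In particular $\cL$ contains every pair of vertices.
The LP has a variable $y_{L,x}$ for each $L\in\cL$ and $x\in\{0,1\}^L$. We write
$y_{u\ne v}$ for the sum of $y_{\{u,v\},x}$ over the two assignments with
$x(u)\ne x(v)$, and $y_\emptyset$ for the variable of the empty set.
\begin{align}
\min\quad&\sum_{\{u,v\}\in E}\capp(u,v)\,y_{u\ne v}\label{LP:obj}\\
\text{s.t.}\quad&\sum_{\{s,t\}\in D}\dem(s,t)\,y_{s\ne t}=1\label{LP:norm}\\
&y_{L',x'}=\sum_{x\in\{0,1\}^L:\ x|_{L'}=x'}y_{L,x}
 &&\forall L'\subseteq L\in\cL,\ x'\in\{0,1\}^{L'}\label{LP:consistent}\\
&y_{L,x}\ge0&&\forall L\in\cL,\ x\in\{0,1\}^L\label{LP:nonneg}
\end{align}
A cut $f$ with $\dem(f)>0$ gives a feasible solution of value
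$\capp(f)/\dem(f)$, namely $y_{L,x}=1/\dem(f)$ if $x=f|_L$ and $y_{L,x}=0$
otherwise. So the LP is a relaxation of \SC.

Every feasible solution has $y_\emptyset>0$, and the numbers
$y_{L,x}/y_\emptyset$ form a probability distribution $\mu_L$ on $\{0,1\}^L$.
By~\eqref{LP:consistent}, these distributions agree on common subsets. Hence if
a function $F$ of the cut depends only on the vertices of some $L\in\cL$, its
\emph{LP expectation} $\tE F=\E_{\mu_L}F$ does not depend on the choice of $L$.
The \emph{LP distance} between $s$ and $t$ is
\[
\tilde y_{s\ne t}=y_{s\ne t}/y_\emptyset=\tE|f(s)-f(t)|.
\]
The rounding and its analysis use only~\eqref{LP:consistent}, \eqref{LP:nonneg}
and $y_\emptyset>0$.

\begin{remark}\label{rem:size}
Each root-to-leaf path has at most $2^{H+1}=n^{O(1)}$ subsets, and each member
of $\cL$ has at most $\kappa w+1$ vertices. Thus the LP can be written down and
solved in time $2^{O(\kappa w)}n^{O(1)}$. If $q^h\ge r$, then
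$\kappa w=O(cr+\log n)$, and this time is $2^{O(cr)}n^{O(1)}$.
\end{remark}

\subsection{Rounding the LP}

For each node $b$, let $P_b$ be the set of permanent nodes on the path from the
root to $b$, inclusive. The algorithm computes a random set $A_b$ of temporary
proper ancestors of $b$, and its \emph{memory} at $b$ is
\[
R_b=P_b\cup A_b\cup\{b\}.
\]

\begin{center}\fbox{\begin{minipage}{15cm}
Algorithm \Round\quad[outputs a random $f:V\to\{0,1\}$]
\begin{enumerate}
\item At the root $b_0$, set $A_{b_0}=\emptyset$ and sample $f|_{B_{b_0}}$ from
$\mu_{B_{b_0}}$.
\item Visit the other nodes, parents before children. At a node $b'$ with parent
$b$, do the following with fresh randomness.
\begin{enumerate}
\item Sample $f$ on $B_{b'}\setminus B_b$ from the distribution
$\mu_{B(R_b\cup\{b'\})}$, conditioned on the existing values of $f$ on $B(R_b)$.
\item Toss a coin $\xi_{b'}\in\{0,1\}$ with $\Pr[\xi_{b'}=1]=p$. If
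$\xi_{b'}=1$, the node $b$ is temporary, and $|A_b|<c$, let $A^+=A_b\cup\{b\}$.
Otherwise let $A^+=A_b$.
\item Set $A_{b'}=\{u\in A^+:\ \ex(u)>\dep(b')\}$.
\end{enumerate}
\end{enumerate}
\end{minipage}}\end{center}

The set $A_b$ is determined by the coins on the path from the root to $b$, and
$|A_b|\le c$. Also $|P_b|\le\lfloor H/q^h\rfloor+1$, so
$|R_b\cup\{b'\}|\le\kappa$ and the distribution in Step~2(a) is part of the LP
solution. Finally,
\begin{equation}\label{eq:memory}
R_{b'}\subseteq R_b\cup\{b'\}\qquad\text{whenever $b'$ is a child of $b$.}
\end{equation}
The next lemma extends~\cite[Lemma~3.3]{CKR10} to our setting.

\begin{lemma}\label{lem:bags}
Condition on any outcome of all the coins. Then the sampling is well defined,
and $f|_{B(R_b)}\sim\mu_{B(R_b)}$ for every node $b$. Moreover,
$f|_{B(R_b\cup\{b'\})}\sim\mu_{B(R_b\cup\{b'\})}$ for every child $b'$ of $b$.
\end{lemma}

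\begin{proof}
The conditioning fixes all the sets $R_b$. A vertex of $B_{b'}\setminus B_b$
occurs only in bags of the subtree rooted at $b'$. It is therefore unassigned
when $b'$ is visited, and
$B(R_b\cup\{b'\})\setminus B(R_b)=B_{b'}\setminus B_b$.

We use induction on the depth. The first claim holds at the root. Suppose it
holds at $b$. By consistency, $f|_{B(R_b)}$ is distributed as the marginal of
$\mu_{B(R_b\cup\{b'\})}$ on $B(R_b)$. So Step~2(a) conditions on an event of
positive probability, and extends this marginal by the matching conditional
distribution. This proves the second claim for $b'$. The first claim for $b'$
follows from~\eqref{eq:memory}.
\end{proof}

Since every edge lies in a bag, Lemma~\ref{lem:bags} gives
\begin{equation}\label{eq:edges}
\Pr[f(u)\ne f(v)]=\tilde y_{u\ne v}\qquad\text{for every }\{u,v\}\in E.
\end{equation}

Define the \emph{state} at $b$ to be $X_b=(A_b,f|_{B(R_b)})$.
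By~\eqref{eq:memory}, the state of a child is computed from the state of its
parent and fresh randomness. The states thus form a Markov process indexed by
$T$. Let $\cF_b$ be the $\sigma$-algebra generated by the states of $b$ and its
ancestors. Given $\cF_b$, the states in the subtrees of different children of
$b$ are independent, and their distribution depends only on $X_b$. This is the
reason for giving each child its own coin.

\section{Martingales along the Tree}\label{sec:martingales}

The following lemma is the counterpart of~\eqref{eq:edges} for demand pairs.
Theorems~\ref{thm:main} and~\ref{thm:tradeoff} are derived from it in
Section~\ref{sec:guarantee}.

\begin{lemma}\label{lem:demands}
Let
\[
\rho=\min_b\Pr\big[|A_b|<c\big]\qquad\text{and}\qquad
\Gamma=\min\left\{\frac{2h+2}{p},\ \ 3\sqrt{\frac{h+1}{p}}+\frac3p\right\}.
\]
For all distinct $s,t\in V$, the output of \Round satisfies
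\[
\Pr[f(s)\ne f(t)]\ge\frac{\rho}{\Gamma}\,\tilde y_{s\ne t}.
\]
\end{lemma}

We prove the lemma by extracting from the rounding process a sequence of local
functions that leads from $f(s)$ to $f(t)$, and evaluating this sequence in the
LP.

\begin{definition}
A \emph{chain} of length $N$ from $s$ to $t$ is a sequence of vertex sets
$K_0,\ldots,K_N$ together with functions $Z_l:\{0,1\}^{K_l}\to[0,1]$, such that
\begin{itemize}
\item $K_0=\{s\}$ and $Z_0=f(s)$, while $K_N=\{t\}$ and $Z_N=f(t)$;
\item $K_{l-1}\cup K_l\cup\{s\}\in\cL$ for $l=1,\ldots,N$.
\end{itemize}
Its \emph{energy} and \emph{uncertainty} are, respectively,
\[
\cE=\sum_{l=1}^N\tE(Z_l-Z_{l-1})^2\qquad\text{and}\qquad
\cU=\sum_{l=0}^N\tE\,Z_l(1-Z_l).
\]
\end{definition}

\begin{theorem}\label{thm:chain}
Every chain of length $N$ from $s$ to $t$ satisfies
\[
\tilde y_{s\ne t}\le N\cE\qquad\text{and}\qquad
\tilde y_{s\ne t}\le3\sqrt{\cU\cE}+3\cE.
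\]
\end{theorem}

This theorem is proved in Section~\ref{sec:chain}. In the rest of the present
section we build a suitable chain.

Fix $s\ne t$, and let $a$ be the lowest common ancestor of the leaves $\ell_s$
and $\ell_t$. It is a proper ancestor of both. Fix a set $A$ with $|A|<c$ and
$\Pr[A_a=A]>0$. Write $\Pr_A$ and $\E_A$ for probability and expectation
conditioned on $A_a=A$, and let
\[
\delta=\Pr\nolimits_A[f(s)\ne f(t)].
\]
It suffices to prove $\tilde y_{s\ne t}\le\Gamma\delta$. Averaging over $A$ then
gives Lemma~\ref{lem:demands}, because the sets with $|A|<c$ have total
probability at least $\rho$.

\subsection{Hops}

Define nodes $a=a_0,a_1,\ldots,a_g=\ell_s$ on the path from $a$ to $\ell_s$ as
follows. As long as $a_l\ne\ell_s$, let $a_{l+1}$ be the node of this path at
depth $\min\{\ex(a_l),\dep(\ell_s)\}$. These nodes are not random. For $l+1<g$
we have $\dep(a_{l+1})=\ex(a_l)$, so by Lemma~\ref{lem:expiry}(i) the ranks of
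$a_0,\ldots,a_{g-1}$ are strictly increasing. Hence $1\le g\le h+1$.

\begin{lemma}\label{lem:fixed}
On the event $A_a=A$, we have $A_{a_l}=\{u\in A:\ \ex(u)>\dep(a_l)\}$ for every
$l<g$.
\end{lemma}

\begin{proof}
This is clear for $l=0$. If $l+1<g$, then $a_l$ is temporary and
$\dep(a_{l+1})=\ex(a_l)$. By Lemma~\ref{lem:expiry}(ii), every node whose depth
lies in $[\dep(a_l),\dep(a_{l+1}))$ has expiry time at most $\dep(a_{l+1})$. No
such node belongs to $A_{a_{l+1}}$. Nodes leave these sets only by expiring, so
$A_{a_{l+1}}=\{u\in A_{a_l}:\ \ex(u)>\dep(a_{l+1})\}$, and the claim follows by
induction.
\end{proof}

Consequently, under $\Pr_A$ the set $L_l=B(R_{a_l})$ is not random for $l<g$.
Put $L_g=\{s\}=B_{a_g}$. The event $A_a=A$ depends only on the coins, so
Lemma~\ref{lem:bags} gives
\begin{equation}\label{eq:marginal}
f|_{L_l}\sim\mu_{L_l}\quad\text{under }\Pr\nolimits_A,\qquad 0\le l\le g.
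\end{equation}
Two consecutive sets have the correct \emph{joint} distribution on an event of
probability $p$.

\begin{lemma}\label{lem:hop}
Let $l<g$. Then $L_l\cup L_{l+1}\cup\{v\}\in\cL$ for every $v\in V$. Moreover,
every nonnegative function $F$ of $f|_{L_l\cup L_{l+1}}$ satisfies
$\E_AF\ge p\,\tE F$.
\end{lemma}

\begin{proof}
Let $a_l^+$ be the child of $a_l$ on the path to $\ell_s$, and let $b$ be the
parent of $a_{l+1}$. The coin $\xi_{a_l^+}$ is independent of $A_a$, so it
equals $1$ with probability $p$ under $\Pr_A$. Fix any outcome of all the coins
with $A_a=A$ and $\xi_{a_l^+}=1$. We claim that $R_{a_l}\subseteq R_b$.

This is trivial if $b=a_l$, so assume that $\dep(a_l)<\dep(b)$. Note that
$\dep(b)<\ex(a_l)$. We check the three parts of $R_{a_l}$.
\begin{itemize}
\item Clearly $P_{a_l}\subseteq P_b$.
\item Each $u\in A_{a_l}$ is temporary and has $\dep(u)<\dep(a_l)<\ex(u)$.
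Lemma~\ref{lem:expiry}(ii) gives $\ex(u)\ge\ex(a_l)>\dep(b)$, so $u\in A_b$.
\item If $a_l$ is permanent, then $a_l\in P_b$. Otherwise, since
$\xi_{a_l^+}=1$ and $|A_{a_l}|\le|A|<c$ by Lemma~\ref{lem:fixed}, the node $a_l$
is added in Step~2(b) at $a_l^+$. As $\ex(a_l)>\dep(b)$, it belongs to $A_b$.
\end{itemize}
This proves the claim. Together with~\eqref{eq:memory}, it shows that
$L_l\cup L_{l+1}\subseteq B(R_b\cup\{a_{l+1}\})$, which gives the first
assertion. By Lemma~\ref{lem:bags}, it also shows that
$f|_{L_l\cup L_{l+1}}\sim\mu_{L_l\cup L_{l+1}}$ for each of the coin outcomes
considered. These outcomes contribute $p\,\tE F$ to $\E_AF$, and the others
contribute a nonnegative amount.
\end{proof}

In the same way, define nodes $a=a'_0,\ldots,a'_{g'}=\ell_t$ and sets
$L'_0,\ldots,L'_{g'}$ on the path to $\ell_t$. Everything above applies to them,
and $L'_0=L_0$.

\subsection{Predictors}

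Define the random variables
\begin{align*}
Y_0=Y'_0&=\Pr\nolimits_A[f(t)=1\mid\cF_a],\\
Y_l&=\Pr\nolimits_A[f(s)=1\mid\cF_{a_l}]&&(1\le l\le g),\\
Y'_l&=\Pr\nolimits_A[f(t)=1\mid\cF_{a'_l}]&&(1\le l\le g').
\end{align*}
Thus $Y_g=f(s)$ and $Y'_{g'}=f(t)$. The two sequences start from the same
variable. By the Markov property, $Y_l$ is a function of the state $X_{a_l}$.
For $l<g$ the first component of this state is fixed, by Lemma~\ref{lem:fixed}.
Hence $Y_l=M_l(f|_{L_l})$ for a fixed function $M_l:\{0,1\}^{L_l}\to[0,1]$,
which we define arbitrarily on assignments of probability zero. We take
$M_g=f(s)$. Likewise $Y'_l=M'_l(f|_{L'_l})$, with $M'_0=M_0$ and $M'_{g'}=f(t)$.
By Lemma~\ref{lem:hop}, the functions
\begin{equation}\label{eq:chain}
M_g,\ M_{g-1},\ \ldots,\ M_1,\ M_0,\ M'_1,\ \ldots,\ M'_{g'}
\end{equation}
form a chain from $s$ to $t$, of length $g+g'\le2h+2$.

\begin{lemma}\label{lem:energy}
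The chain~\eqref{eq:chain} has energy $\cE\le\delta/p$ and uncertainty
$\cU\le(h+1)\delta$.
\end{lemma}

\begin{proof}
Let $\delta_s=\E_A(f(s)-Y_0)^2$ and $\delta_t=\E_A(f(t)-Y_0)^2$. The leaves
$\ell_s$ and $\ell_t$ lie below different children of $a$. So, given $\cF_a$,
the variables $f(s)-Y_0$ and $f(t)-Y_0$ are independent, and the second has mean
zero. Therefore
\[
\delta=\E_A(f(s)-f(t))^2=\delta_s+\delta_t.
\]
For $l\ge1$, the increment $Y_{l+1}-Y_l$ has mean zero given $\cF_{a_l}$, and
all earlier increments, including $Y_1-Y_0$, are $\cF_{a_l}$-measurable. The
increments are thus orthogonal, and the same holds on the side of $t$. Hence
\begin{equation}\label{eq:pythagoras}
\delta_s=\sum_{l=0}^{g-1}\E_A(Y_{l+1}-Y_l)^2,\qquad
\delta_t=\sum_{l=0}^{g'-1}\E_A(Y'_{l+1}-Y'_l)^2.
\end{equation}
Lemma~\ref{lem:hop} gives $\E_A(Y_{l+1}-Y_l)^2\ge p\,\tE(M_{l+1}-M_l)^2$, and
similarly for the primed terms. Summing yields $\delta\ge p\,\cE$.

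For $1\le l<g$, we use~\eqref{eq:marginal}, then the formula for the conditional
variance of a $\{0,1\}$-valued variable, and then~\eqref{eq:pythagoras}:
\[
\tE\,M_l(1-M_l)=\E_A\,Y_l(1-Y_l)=\E_A(f(s)-Y_l)^2
=\sum_{i=l}^{g-1}\E_A(Y_{i+1}-Y_i)^2\le\delta_s.
\]
In the same way, $\tE\,M'_l(1-M'_l)\le\delta_t$ for $0\le l<g'$. The two ends of
the chain contribute zero. So
$\cU\le(g-1)\delta_s+g'\delta_t\le(h+1)\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:demands}]
Apply Theorem~\ref{thm:chain} to the chain~\eqref{eq:chain}. By
Lemma~\ref{lem:energy}, its two bounds give
$\tilde y_{s\ne t}\le(2h+2)\delta/p$ and
$\tilde y_{s\ne t}\le3\delta\sqrt{(h+1)/p}+3\delta/p$. Thus
$\tilde y_{s\ne t}\le\Gamma\delta$, as required.
\end{proof}

\section{Bounding the LP Distance}\label{sec:chain}

The functions in a chain need not have a joint distribution under the LP. They
do have one in triples of the form $Z_0,Z_{l-1},Z_l$, and that is enough for the
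triangle inequality.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Write $\Delta_l=Z_l-Z_{l-1}$. For each $l$, the functions $Z_0,Z_{l-1},Z_l$ are
random variables under the distribution $\mu_{K_{l-1}\cup K_l\cup\{s\}}$.
Minkowski's inequality in this probability space gives
\[
\sqrt{\tE(Z_l-Z_0)^2}\le\sqrt{\tE(Z_{l-1}-Z_0)^2}+\sqrt{\tE\Delta_l^2}.
\]
Since $Z_0=f(s)$ and $Z_N=f(t)$ take values in $\{0,1\}$, we have
$\tE(Z_N-Z_0)^2=\tilde y_{s\ne t}$. Summing over $l$ and applying Cauchy-Schwarz
yields
$\sqrt{\tilde y_{s\ne t}}\le\sum_l\sqrt{\tE\Delta_l^2}\le\sqrt{N\cE}$. This is
the first bound.

For the second bound, let $\phi(x)=3x^2-2x^3$, so that $\phi(0)=0$ and
$\phi(1)=1$. The $L_1$ triangle inequality, applied in the same probability
spaces, gives
\begin{equation}\label{eq:l1}
\tilde y_{s\ne t}=\tE|\phi(Z_N)-\phi(Z_0)|
\le\sum_{l=1}^N\tE|\phi(Z_l)-\phi(Z_{l-1})|.
\end{equation}
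On $[0,1]$ we have $0\le\phi'(x)=6x(1-x)\le3\sqrt{x(1-x)}$ and
$|\phi''(x)|\le6$. By Taylor's theorem,
\[
|\phi(z)-\phi(x)|\le3\sqrt{x(1-x)}\,|z-x|+3(z-x)^2
\qquad\text{for all }x,z\in[0,1].
\]
Substitute this into~\eqref{eq:l1}, and apply Cauchy-Schwarz first to each
expectation and then to the sum:
\[
\tilde y_{s\ne t}
\le3\sum_{l=1}^N\sqrt{\tE\,Z_{l-1}(1-Z_{l-1})}\,\sqrt{\tE\Delta_l^2}+3\cE
\le3\sqrt{\cU\cE}+3\cE.\qedhere
\]
\end{proof}

\begin{remark}
For Markov rounding along a path of $N$ bags, the resulting loss $O(\sqrt N)$
cannot be improved in general. The example of~\cite[Section~7]{CKR10}, taken
with $k$ states per layer and $N=k^2$ layers, loses a factor $\Omega(k)$.
\end{remark}

\section{Performance Guarantee}\label{sec:guarantee}

We first turn the bounds on expectations into a single cut, using conditional
expectations as in~\cite[Remark~4.3]{CKR10}.

\begin{lemma}\label{lem:derandomize}
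If $\rho>0$, then a $(\Gamma/\rho)$-approximate sparsest cut can be found
deterministically in time $2^{O(\kappa w)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Take an optimal LP solution, and let $\alpha$ be its value.
By~\eqref{eq:edges} we have $\E\capp(f)=\alpha/y_\emptyset$. By
Lemma~\ref{lem:demands} and~\eqref{LP:norm} we have
$\E\dem(f)\ge\rho/(\Gamma y_\emptyset)$. Thus
\begin{equation}\label{eq:invariant}
\E\dem(f)>0\qquad\text{and}\qquad
\E\capp(f)\le\frac{\Gamma\alpha}{\rho}\,\E\dem(f).
\end{equation}
Fix the states $X_b$ one at a time, parents before children, so
that~\eqref{eq:invariant} continues to hold for the conditional expectations. At
each node, consider the states that have positive conditional probability and
positive conditional expected demand. Choose one that minimizes the ratio of
conditional expected capacity to conditional expected demand. This ratio is at
most the current one, because both current expectations are averages over the
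possible states, and the omitted states add nothing to the demand and a
nonnegative amount to the capacity. Once all states are fixed, $f$ is
determined, and its sparsity is at most $\Gamma\alpha/\rho$. Since $\alpha$ is
at most the optimum, $f$ has the required quality.

Each node has at most $2^{H+\kappa w}$ states, and the transition probabilities
can be read from the LP solution. The conditional probability of separating
$u$ and $v$ is obtained by multiplying transition matrices along the paths from
the root to $\ell_u$ and $\ell_v$. With Remark~\ref{rem:size}, this gives the
stated running time.
\end{proof}

It remains to choose the parameters.

\begin{lemma}\label{lem:parameters}
\begin{enumerate}
\item[(a)] If $q=2$, $1\le c\le h$ and $p=c/(2h)$, then
$\Gamma/\rho\le24h/\sqrt c$.
\item[(b)] If $c=h(q-1)+1$ and $p=1$, then
$\Gamma/\rho=\min\{2h+2,\ 3\sqrt{h+1}+3\}$.
\end{enumerate}
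\end{lemma}

\begin{proof}
Fix a node $b$. By Lemma~\ref{lem:expiry}(iii), at most $h(q-1)$ of its
ancestors can belong to $A_b$. Such an ancestor does so only if the coin of its
child on the path to $b$ equals $1$. Hence $|A_b|\le h(q-1)$ always, and
$\E|A_b|\le ph(q-1)$.

In case (b), the first of these bounds gives $\rho=1$. In case (a), the second
gives $\E|A_b|\le c/2$, so $\rho\ge1/2$ by Markov's inequality. Using
$h+1\le2h$, we get
\[
\frac\Gamma\rho\le6\sqrt{\frac{2h(h+1)}{c}}+\frac{12h}{c}
\le\frac{24h}{\sqrt c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}]
For Theorem~\ref{thm:tradeoff}(a), use Lemma~\ref{lem:parameters}(a) with
$h=\lceil\log_2r\rceil$. For Theorem~\ref{thm:tradeoff}(b), use
Lemma~\ref{lem:parameters}(b) with $q=\lceil r^{1/h}\rceil\ge2$, so that
$c\le hr^{1/h}+1$. In both cases $q^h\ge r$. By Remark~\ref{rem:size} and
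Lemma~\ref{lem:derandomize}, the algorithm achieves the claimed factor in time
$2^{O(cr)}n^{O(1)}$. Theorem~\ref{thm:main} is part (a) with $c=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embed}]
Use the parameters of Lemma~\ref{lem:parameters}(a) with $c=1$. For the first
statement take $h=\lceil\log_2(H+1)\rceil=O(\log\log n)$, so that $\kappa=4$ and
the sets in $\cL$ have size $O(r)$. For the second take
$h=\lceil\log_2r\rceil$, so that they have size $O(r+\log n)$. For large enough
$\gamma$, the given local measures satisfy~\eqref{LP:consistent}
and~\eqref{LP:nonneg}, with $y_{u\ne v}=d(u,v)$ and $y_\emptyset>0$. Run \Round
on them, and let $d'(u,v)=y_\emptyset\Pr[f(u)\ne f(v)]$. This is a nonnegative
combination of cut metrics, so it embeds isometrically into $L_1$.
By~\eqref{eq:edges}, $d'=d$ on edges, and summing along shortest paths gives
$d'\le d$ on all pairs. Lemmas~\ref{lem:demands} and~\ref{lem:parameters}(a)
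give $d'\ge d/(24h)$.
\end{proof}

\end{document}
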